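\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newenvironment{items}{\begin{list}{}{\setlength{\topsep}{3pt}
  \setlength{\itemsep}{0pt}\setlength{\labelwidth}{2em}
  \setlength{\leftmargin}{2.5em}}}{\end{list}}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\MM}{\mathfrak M}

\title{Sharp Bounds for the Size of\\ Minimal Sets of Critical Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimal set of critical pairs has one element for each minimal syzygy
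of the leading terms. The upper bound problem for monomial ideals asks
how many syzygies $r$ terms in $n$ indeterminates can have, and the exact
answer was known only for $n\le 3$. We solve the problem for $n=4$. The
largest number of minimal critical pairs is
$\lfloor 3r^2/8\rfloor+2r-12$ for every $r\ge 8$, and the largest values
of all other Betti numbers follow. For $n=5$ and $n=6$ we show that the
largest number of minimal critical pairs is asymptotic to
$\frac{35}{72}r^2$ and $\frac{1297}{2596}r^2$, respectively. This settles
the first two open cases of a problem of Agnarsson, Felsner and Trotter.
\end{abstract}

\section{Introduction}

Among the $\binom r2$ critical pairs of $r$ leading terms, Buchberger's
algorithm needs only enough to generate the syzygy module of these terms.
The criteria of Gebauer and M\"oller \cite{GM} come close to a minimal
such set. For homogeneous input, the algorithm of Caboara, Kreuzer and
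Robbiano \cite{CKR} reaches one, and Roune and Stillman \cite{RS} describe
a graph criterion of Bayer which serves the same purpose. These papers are
about finding a minimal set of critical pairs. The present paper is about
how large that set can be.

Let $\beta_i(n,r)$ be the largest $i$-th Betti number of a monomial ideal
with $r$ minimal generators in $n$ indeterminates. We index the Betti
numbers so that $\beta_0(n,r)=r$. Thus $\beta_1(n,r)$ is the largest size
of a minimal set of critical pairs. Bayer, Peeva and Sturmfels \cite{BPS}
bounded $\beta_i(n,r)$ by the face numbers of cyclic polytopes and
observed that this bound is not always attained (see also
\cite[Chapter~6]{MS}). One has $\beta_1(2,r)=r-1$, and
$\beta_1(3,r)=3r-6$ for $r\ge3$. Ho\c{s}ten and Morris \cite{HM} proved
that $\beta_1(n,r)=\binom r2$ holds exactly for $r\le\lambda_n$, where
$\lambda_n$ is the number of maximal intersecting families of subsets of
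an $n$-element set.

Beyond this range much less was known. Agnarsson, Felsner and Trotter
\cite{AFT} studied $\beta_1(n,r)$ as the largest number of edges of a
graph of order dimension at most~$n$. Their method gives
\[
\beta_1(n,r)=\Bigl(1-\frac1{\chi_n}\Bigr)\frac{r^2}2+o(r^2)
\]
for some integer $\chi_n$. They proved $\chi_4=4$ and left the values for
$n\ge5$ open. The best estimates known to us in the first open case are
$24\le\chi_5\le40$. Agnarsson \cite{A} then constructed examples with
$\beta_1(4,r)>\frac38r^2+2r-13$. We know of no upper bound for $n=4$ which
improves on the error term $o(r^2)$.

We prove that Agnarsson's lower bound is the exact answer, that is,
\[
\beta_1(4,r)=\lfloor 3r^2/8\rfloor+2r-12\qquad\hbox{for all } r\ge 8,
\]
and we determine $\beta_2(4,r)$ and $\beta_3(4,r)$ as well
(Theorem~\ref{four}). Then we show that
\[
\chi_5=36,\qquad \chi_6=1298,\qquad
\lim_{n\to\infty}\chi_n/\lambda_n=\tfrac12
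\]
(Theorems~\ref{leading} and~\ref{large}). In five indeterminates this
yields the asymptotic value of every $\beta_i(5,r)$.

The condition behind our counts matches the test on which the algorithm of \cite{CKR} is
built. Two critical pairs with a common index form a \emph{pair of pairs},
and its S-vector is a third critical syzygy precisely when two cofactors
are coprime. That algorithm uses coprime cofactors to discard pairs. Conversely,
wherever many pairs survive, the
supports of the cofactors have to meet, so they form intersecting
families. Section~\ref{background} sets up this translation. In
Section~\ref{construction} we dissect the set of all maximal intersecting
families and obtain terms with many minimal pairs. Sections~\ref{secfour}
and~\ref{secmore} supply the matching upper bounds.

\medskip
\centerline{\it What do these numbers tell us?}
\smallskip

For the theory of resolutions, they give an upper bound theorem for
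monomial ideals in the first case where the bound coming from polytopes
fails to be sharp. For Gr\"obner basis computations, they describe the
worst case of an optimal pair handling. In four indeterminates about one
pair in four can always be discarded, in five indeterminates one in~$36$,
and in six only one in~$1298$. For graph theory, they give the exact
analogue in order dimension four of the bound $3r-6$ in order dimension
three.

Several ingredients are borrowed. Maximal intersecting families and
lexicographic orderings built from them go back, in an equivalent form,
to \cite{HM}. Tie breaking and the passage to pure powers are from
\cite{BPS}, and the use of the Erd\H{o}s--Stone theorem is from
\cite{AFT}. Lemma~\ref{upward} is the observation behind Schnyder's trees
\cite{S}. Removing a clique in the induction step is Tur\'an's method, and
a related exact count for empty rectangles in the plane is due to Alon,
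F\"uredi and Katchalski \cite{AFK}. Our dissections are decision trees of
the kind used in \cite{F}.

\section{Critical Pairs and Configurations}\label{background}

Let $K$ be a field, let $n\ge2$, and let $P=K[x_1,\dots,x_n]$. We write
$[n]=\{1,\dots,n\}$ and $X^c=[n]\setminus X$. Suppose that a monomial
ideal $I\subseteq P$ is minimally generated by terms $t_v$, where $v$ runs
through a set $V$ of $r$ indices. As in \cite{CKR}, we put
\[
t_{uv}=\frac{\lcm(t_u,t_v)}{t_u}\qquad\hbox{and}\qquad
\sigma_{uv}=t_{uv}\,\varepsilon_u-t_{vu}\,\varepsilon_v
\]
for $u\ne v$. The critical syzygies $\sigma_{uv}$ generate the syzygy
module of the terms $t_v$, and $\beta_1(I)$ is the minimal number of
generators of this module.

The indeterminate $x_i$ divides $t_{uv}$ if and only if its exponent in
$t_v$ is larger than its exponent in $t_u$. Hence, for distinct $u,v,w$,
we have $\gcd(t_{uv},t_{wv})=1$ if and only if $t_v$ divides
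$\lcm(t_u,t_w)$. In this case the pair of pairs $((u,v),(w,v))$ yields
\begin{equation}\label{pairofpairs}
\sigma_{uw}=\frac{\lcm(t_u,t_w)}{\lcm(t_u,t_v)}\,\sigma_{uv}
-\frac{\lcm(t_u,t_w)}{\lcm(t_w,t_v)}\,\sigma_{wv}.
\end{equation}
This is Buchberger's chain criterion, in the form in which it is used in
Sections~4 and~5 of \cite{CKR}. Only the supports of the cofactors matter
here, which suggests the following definition.

\begin{definition}
An {\bf $n$-configuration} is a finite set $V$ with total orderings
$<_1,\dots,<_n$ such that the set
\[
S(v,w)=\{i\in[n]\mid v>_i w\}
\]
is non-empty for all points $v\ne w$. Note that $S(w,v)=S(v,w)^c$.
\begin{items}
\item[a)] A point $v$ {\bf kills} a pair $\{u,w\}$ if $v\notin\{u,w\}$ and
$S(v,u)\cap S(v,w)=\emptyset$. In other words, $v$ lies below the larger
of $u$ and $w$ in every ordering.
\item[b)] A pair is {\bf superfluous} if some point kills it, and
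{\bf essential} otherwise. The number of superfluous pairs is denoted by
$d(V)$, and the graph of essential pairs by $\Gamma(V)$.
\item[c)] The {\bf Scarf complex} $\Delta(V)$ consists of the sets
$F\subseteq V$ such that every $v\in V$ lies above all points of
$F\setminus\{v\}$ in at least one ordering.
\end{items}
\end{definition}

The edges of $\Delta(V)$ are the essential pairs. Every subset of a
configuration is a configuration, and an essential pair stays essential
when other points are deleted. We shall constantly use the following
restatement of the definition:
\begin{equation}\label{meet}
\hbox{if $\{u,w\}$ is essential and $v\notin\{u,w\}$, then }
S(v,u)\cap S(v,w)\ne\emptyset .
\end{equation}

\begin{prop}\label{reduction}
The number $\beta_1(n,r)$ is the largest number of essential pairs in an
$n$-configuration with $r$ points.
\end{prop}

\begin{proof}
Given $I$, let $<_i$ order $V$ by the exponent of $x_i$ in $t_v$, with ties
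broken arbitrarily. Since no generator divides another, this is a
configuration. Let $\rho_i(v)\in\{1,\dots,r\}$ be the position of $v$ in
$<_i$, and put $h(u,w)=\sum_i\max\{\rho_i(u),\rho_i(w)\}$.

If $v$ kills $\{u,w\}$, then $t_v$ divides $\lcm(t_u,t_w)$ and
(\ref{pairofpairs}) applies. We have
$\max\{\rho_i(u),\rho_i(v)\}\le\max\{\rho_i(u),\rho_i(w)\}$ for all $i$,
with strict inequality for $i\in S(w,u)$. Thus $h(u,v)<h(u,w)$, and
likewise $h(w,v)<h(u,w)$. By induction on $h$, the syzygies of the
essential pairs generate all critical syzygies. So $\beta_1(I)$ is at most
the number of essential pairs.

Conversely, given a configuration, let $t_v=\prod_ix_i^{\rho_i(v)}$. None
of these terms divides another. If $\{u,w\}$ is essential, then $t_u$ and
$t_w$ are the only generators dividing $\lcm(t_u,t_w)$. Hence there is a
non-zero syzygy in this multidegree and none in the multidegree of a
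proper divisor. Different essential pairs give different multidegrees, so
each of them contributes its own minimal generator.
\end{proof}

It is convenient to have a pure power of every indeterminate among the
generators. Let us call a configuration {\bf normal} if it contains a set
$A=\{a_1,\dots,a_n\}$ of $n$ points such that, for every $i$, the point
$a_i$ is the largest one for $<_i$, and the other points of $A$ are the
$n-1$ smallest ones for $<_i$. Then $S(a_i,v)=\{i\}$ for all $v\notin A$.

\begin{lem}\label{normal}
For every $n$-configuration $V$ with at least $n$ points there is a normal
$n$-configuration $V'$ on the same points such that
$\Delta(V)\subseteq\Delta(V')$.
\end{lem}

\begin{proof}
For $i=1,\dots,n$ in turn, let $a_i$ be the largest point for $<_i$ and
move it to the bottom of all other orderings. Such a move produces a
configuration again, and it preserves every face $F$. Indeed, $a_i$ is
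still on top for $<_i$, and any other point which was above
$F\setminus\{v\}$ in some ordering, $v$ being that point, remains so. When
$a_i$ is chosen, the points $a_1,\dots,a_{i-1}$ are the smallest ones for
$<_i$. Hence the points $a_i$ are distinct, and the final configuration is
normal.
\end{proof}

For the higher Betti numbers we need three results of \cite{BPS}. A
monomial ideal is \emph{generic} if no indeterminate has the same positive
exponent in two minimal generators. Its Scarf complex consists of the sets
of generators whose least common multiple differs from that of every other
set.
\begin{items}
\item[(i)] If $I$ is generic, then $\beta_i(I)$ is the number of
$i$-dimensional faces of its Scarf complex.
\item[(ii)] If $I$ is arbitrary and $V$ is obtained by breaking ties as in
the proof of Proposition~\ref{reduction}, then $\beta_i(I)$ is at most the
number of $i$-dimensional faces of $\Delta(V)$.
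\item[(iii)] If $I$ is generic and contains a power of every
indeterminate, then its Scarf complex is a triangulation of an
$(n-1)$-simplex.
\end{items}

\begin{prop}\label{higher}
Let $r>n$ and $b=\beta_1(n,r)$.
\begin{items}
\item[a)] For $n=4$ we have $\beta_2(4,r)=2b-2r$ and $\beta_3(4,r)=b-r-1$.
\item[b)] For $n=5$ we have $\beta_2(5,r)=4b-10r+20$,
$\beta_3(5,r)=5b-15r+30$ and $\beta_4(5,r)=2b-6r+11$.
\end{items}
In both cases one ideal attains all the maxima simultaneously.
\end{prop}

\begin{proof}
Let $V$ be normal. Put $t_{a_i}=x_i^{r+1}$, and
$t_v=\prod_ix_i^{\rho_i(v)}$ for $v\notin A$. These terms minimally
generate a generic ideal. A set $F$ belongs to its Scarf complex if and
only if no $t_v$ divides the least common multiple of the terms indexed by
$F\setminus\{v\}$. For $v\in A$ this condition always holds, and for
$v\notin A$ it is the condition defining $\Delta(V)$. Therefore
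$\Delta(V)$ is a ball by~(iii), and it gives the Betti numbers of this
ideal by~(i).

The set $A$ is not a face, since $r>n$. The set $A\setminus\{a_i\}$ lies
in exactly one face with $n$ elements, obtained by adding the
$<_i$-smallest point outside $A$. So the proper subsets of $A$ form an
$(n-2)$-sphere inside the boundary sphere of the ball, and hence they form
the whole boundary. Consequently $\Delta(V)\cup\{A\}$ is a simplicial
$(n-1)$-sphere. By the Dehn--Sommerville equations, its face numbers
satisfy
\begin{align*}
&f_2=2f_1-2r,\quad f_3=f_1-r &&\hbox{for } n=4,\\
&f_2=4f_1-10r+20,\quad f_3=5f_1-15r+30,\quad f_4=2f_1-6r+12
 &&\hbox{for } n=5.
\end{align*}
All these expressions increase with $f_1$. Now the upper bounds follow
from~(ii), Lemma~\ref{normal} and Proposition~\ref{reduction}. They are
attained by the ideal of a normal configuration with $b$ essential pairs,
which exists by the same lemma and proposition.
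\end{proof}

\section{Constructing Terms with Many Minimal Pairs}\label{construction}

A family of non-empty subsets of $[n]$ is {\bf intersecting} if any two of
its members meet. Let $\MM_n$ be the set of intersecting families which are
maximal under inclusion, and let $\lambda_n=\#\MM_n$. It is elementary that
a family lies in $\MM_n$ if and only if it is closed under taking
supersets and contains exactly one set of each complementary pair
$\{X,X^c\}$.

If $Y$ is a minimal member of $\M\in\MM_n$, then $Y^c$ meets all other
members. Replacing $Y$ by $Y^c$ therefore gives another element of
$\MM_n$. We say that it arises by {\bf flipping} $Y$.

\begin{definition}
Two families in $\MM_n$ are {\bf adjacent} if they differ in exactly one
complementary pair.
\begin{items}
\item[a)] The largest number of disjoint pairs of adjacent families is
denoted by $m_n$.
\item[b)] To {\bf cut} a set $B\subseteq\MM_n$ along $X\subseteq[n]$ means
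to replace it by the two pieces $\{\M\in B\mid X\in\M\}$ and
$\{\M\in B\mid X^c\in\M\}$. If one of them is empty, nothing is done.
\item[c)] A {\bf dissection} of $\MM_n$ is a sequence of cuts, starting
from the single piece $\MM_n$, after which every piece consists of one
family or of two adjacent families. Its {\bf size} is the number of pieces
of the second kind.
\end{items}
\end{definition}

For $g\ge1$ and $p\in\mathbb Z$, we let
$T_g(p)=\sum_{j\ge1}\max\{p-jg,\,0\}$. If $p\ge0$ objects are distributed
as evenly as possible into $g$ classes, then $T_g(p)$ is the number of
pairs of objects lying in a common class.

\begin{prop}[\bf The Configuration of a Dissection]\label{build}
Let a dissection of $\MM_n$ of size $g\ge1$ be given, and let
$r\ge\lambda_n$. Carry out these steps.
\begin{items}
\item[1)] Assign one point to each piece consisting of one family.
Distribute $r-\lambda_n+2g$ further points as evenly as possible among the
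other $g$ pieces.
\item[2)] If the two families of a piece differ in $\{Y,Y^c\}$, arrange its
points in a chain which increases for $<_i$ when $i\in Y$ and decreases
for $<_i$ when $i\notin Y$.
\item[3)] For each cut, say of $B$ along $X$, compare the points of the
part of $B$ containing $X$ with the points of the other part. The former
are larger for $<_i$ when $i\in X$, and smaller when $i\notin X$.
\end{items}
The result is an $n$-configuration $V$ with $r$ points in which points of
different pieces always form an essential pair, and
$d(V)=T_g(r-\lambda_n+g)$. In particular,
\[
\beta_1(n,r)\ \ge\ \binom r2-T_g(r-\lambda_n+g).
\]
\end{prop}

\begin{proof}
Each $<_i$ is a total ordering, because at every cut one part is placed
entirely above the other. All sets $X$ and $Y$ which occur are non-empty
proper subsets of $[n]$, so $V$ is a configuration.

Let $v$ be a point of the final piece $B$. If $u$ belongs to another
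piece, then $S(v,u)$ is a member of every family in $B$ by step~3). If $w$
is any point different from $v$, then $S(v,w)$ is a member of at least one
family in $B$. Hence these two sets meet. It follows that $v$ kills a pair
if and only if both of its points lie in the chain of $v$, on opposite
sides of $v$. Thus a chain with $k$ points contains $\binom{k-1}2$
superfluous pairs, and there are no others. The numbers $k-1$ are as equal
as possible and add up to $r-\lambda_n+g$.
\end{proof}

To find large dissections, we say that two complementary pairs
$\{X,X^c\}$ and $\{Y,Y^c\}$ {\bf cross} if each of $X,X^c$ meets each of
$Y,Y^c$.

\begin{lem}\label{cube}
Let $\X$ be a set of complementary pairs, any two of which cross, and let
$\M\in\MM_n$. Let $B$ be the set of all families in $\MM_n$ which agree
with $\M$ on the pairs outside~$\X$. If a minimal member of $\M$ belongs to
a pair in $\X$, then $B$ can be cut into pieces consisting of two adjacent
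families each. Otherwise $B=\{\M\}$.
\end{lem}

\begin{proof}
Suppose that the families in $B$ do not all agree on $\{Y,Y^c\}\in\X$. Let
$\M'\in B$, say with $Y\in\M'$. If a proper subset $Z$ of $Y$ were in
$\M'$, then $\{Z,Z^c\}$ would differ from $\{Y,Y^c\}$ and would not cross
it. So it would lie outside $\X$. Then $Z$, and with it $Y$, would belong
to every family in $B$, a contradiction. Hence $Y$ is minimal in $\M'$.

This shows that $B$ is closed under flipping in the pair $\{Y,Y^c\}$.
Cutting along all other pairs of $\X$ leaves pieces of two adjacent
families each. It also shows that $\#B\ge2$ forces $\M$ to have a minimal
member in a pair of $\X$. Conversely, flipping such a member produces a
second element of $B$.
\end{proof}

Cutting $\MM_n$ first along all pairs outside $\X$, we obtain the following
consequence.

\begin{cor}\label{cubecor}
If exactly $e$ families in $\MM_n$ have no minimal member in a pair of
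$\X$, then $\MM_n$ has a dissection of size $(\lambda_n-e)/2$.
\end{cor}

\begin{prop}[\bf Optimal Dissections]\label{optimal}
For $n=4,5,6$ we have $\lambda_n=12,\,81,\,2646$ and
$m_n=4,\,36,\,1298$, respectively. In each case $\MM_n$ has a dissection of
size $m_n$.
\end{prop}

\begin{proof}
A family in $\MM_n$ which contains $\{i\}$ consists of all sets containing
$i$. We call it a \emph{principal} family. The two-element members of any
family form an intersecting graph $G$, that is, a star (possibly without
edges) or a triangle. If $G$ is a triangle, the family consists of all sets
containing at least two of its three vertices. We call it a \emph{triangle}
family.

Let $n=4$. A non-principal family is given by a free choice in each of the
three complementary pairs of two-element sets. Thus $\lambda_4=4+8$. These
three pairs cross, so Corollary~\ref{cubecor} gives a dissection of
size~$4$. The unpaired families are the principal ones.

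Let $n=5$. A non-principal family is determined by $G$, and every
intersecting graph occurs. There are $1,10,30,20,5$ stars with
$0,1,2,3,4$ edges and $10$ triangles, so $\lambda_5=5+76$. Let $\X$ consist
of the four crossing pairs given by the sets $\{i,5\}$ with $i\le4$.
Consider a non-principal family. If $\{i,5\}\in G$, this is a minimal
member. If no edge of $G$ contains $5$ and some $i\le4$ lies in all edges
of $G$, then $\{i,5\}^c$ is a minimal member. Hence the families without a
minimal member in a pair of $\X$ are the five principal ones and the four
triangle families with vertices in $\{1,2,3,4\}$. We get a dissection of
size $(81-9)/2=36$.

Let $n=6$. A non-principal family is given by an arbitrary intersecting
graph $G$ together with a choice in each of the ten pairs of three-element
sets. The choice is forced if one set of the pair contains an edge of $G$,
and is free otherwise. The possibilities are as follows.
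\begin{center}
\begin{tabular}{|l||r|r|r|r|r|r||c|}
\hline
edges of the star $G$ & 0 & 1 & 2 & 3 & 4 & 5 & $G$ a triangle\\ \hline
number of graphs & 1 & 15 & 60 & 60 & 30 & 6 & 20\\ \hline
free pairs & 10 & 6 & 3 & 1 & 0 & 0 & 0\\ \hline
\end{tabular}
\end{center}
Hence $\lambda_6=6+1024+960+480+120+30+6+20=2646$. Now cut along all
two-element sets. If $G$ is a star with five edges, its piece consists of a
principal family and one adjacent family. Every other piece is a set $B$ as
in Lemma~\ref{cube}, where $\X$ consists of the ten crossing pairs of
three-element sets. It can be cut into adjacent pairs unless it has no free
pair. Thus only the $30$ families whose graph is a star with four edges and
the $20$ triangle families remain unpaired. The size of the dissection is
$(2646-50)/2=1298$.

It remains to see that these sizes equal $m_n$. The number of members of
$\M$ avoiding $i$ is the number of complementary pairs in which $\M$
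differs from the $i$-th principal family. Two principal families differ in
$2^{n-2}$ pairs. So the parity of this number does not depend on $i$, and
we call it the parity of $\M$. Adjacent families have different parities.

Principal families are even. A triangle family has $2^{n-3}$ members
avoiding a given vertex of the triangle, so it is even for $n\ge4$. For
$n=6$, suppose that $G$ is the star with center $i$ and four edges, the
missing edge being $\{i,j\}$. Then the members avoiding $i$ are $\{i\}^c$
and $\{i,j\}^c$, so this family is even, too. Thus all unpaired families
in our three dissections are even, and the size of each dissection is the
number of odd families. Every adjacent pair contains an odd family, so
$m_n$ cannot be larger.
\end{proof}

\begin{example}\label{ex}
For $n=4$, let us cut along the singletons, then along $\{1,2\}$, and then
along $\{1,3\}$. With four chains of length $k\ge2$ we are led to the four
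terms $x_1^{4k+1},\dots,x_4^{4k+1}$ and the terms
\[
\begin{array}{ll}
x_1^{3k+j}\,x_2^{2k+\ell}\,x_3^{k+\ell}\,x_4^{j},\qquad &
x_1^{2k+j}\,x_2^{3k+\ell}\,x_3^{\ell}\,x_4^{k+j},\\[3pt]
x_1^{k+j}\,x_2^{\ell}\,x_3^{3k+\ell}\,x_4^{2k+j},\qquad &
x_1^{j}\,x_2^{k+\ell}\,x_3^{2k+\ell}\,x_4^{3k+j},
\end{array}
\]
where $j=1,\dots,k$ and $\ell=k+1-j$. Here $r=4k+4$. The superfluous pairs
are the pairs of non-consecutive terms in one chain, so $6k^2+20k+2$
critical pairs are minimal.
\end{example}

\section{The Exact Bound in Four Indeterminates}\label{secfour}

To show that Example~\ref{ex} cannot be beaten, we delete a few points and
count the superfluous pairs which disappear. A superfluous pair can
disappear in two ways: it may contain a deleted point, or all its killers
may have been deleted. The next lemma provides pairs of the second kind.

\begin{lem}\label{upward}
Let $V$ be a normal $n$-configuration, let $v\in V\setminus A$, and let
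$i\in[n]$. The set $U_i(v)=\{z\in V\setminus\{v\}\mid S(z,v)=\{i\}\}$
contains $a_i$. Exactly one of its points forms an essential pair with
$v$, namely the smallest one for $<_i$.
\end{lem}

\begin{proof}
We have $a_i\in U_i(v)$ by normality. Let $z\in U_i(v)$. A point $y$ kills
$\{v,z\}$ if and only if $y<_iz$ and $y<_jv$ for all $j\ne i$. Since
$S(y,v)$ is non-empty, this says that $y\in U_i(v)$ and $y<_iz$.
\end{proof}

\begin{prop}[\bf Removing Four Points]\label{remove}
Let $V$ be a normal $4$-configuration with $r\ge5$ points. Select a subset
$Q$ of $V$ in the following way.
\begin{items}
\item[1)] Start with $Q=\emptyset$, $W=V\setminus A$ and $i=1$.
\item[2)] Let $q_i$ be the largest point of $W$ for $<_i$. Move it from $W$
to $Q$.
\item[3)] Keep in $W$ only the points which form an essential pair with
$q_i$.
\item[4)] If $i<4$ and $W\ne\emptyset$, replace $i$ by $i+1$ and return to
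step~2).
\end{items}
Then $1\le\#Q\le4$ and $d(V)\ge d(V\setminus Q)+r-12$.
\end{prop}

\begin{proof}
By step~3), any two points of $Q$ form an essential pair. We divide the
points $v\in V\setminus Q$ into three classes.
\begin{items}
\item[(I)] The pair $\{v,q\}$ is superfluous for some $q\in Q$.
\item[(II)] The point $v$ is not in class~(I) and not in $A$, and $S(q,v)$
is a singleton for some $q\in Q$.
\item[(III)] All remaining points.
\end{items}

First we assign to each point of class~(I) or~(II) a superfluous pair of
$V$ which is not a superfluous pair of $V\setminus Q$. To a point $v$ of
class~(I) we assign one of the superfluous pairs $\{v,q\}$.

Let $v$ be of class~(II), with $S(q,v)=\{i\}$. The configuration
$V\setminus Q$ contains $A$ and is normal. By Lemma~\ref{upward}, there is
a point $z\in U_i(v)\setminus Q$ such that $\{v,z\}$ is essential in
$V\setminus Q$. On the other hand, $q$ lies in $U_i(v)$ and $\{v,q\}$ is
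essential in $V$. So the same lemma, applied to $V$, shows that $\{v,z\}$
is superfluous in $V$. We assign this pair to $v$.

The assigned pairs are distinct. A pair assigned in class~(I) has exactly
one point outside $Q$, namely $v$. A pair assigned in class~(II) is
disjoint from $Q$, and $v$ is recovered from it because $\#S(v,z)=3$ and
$\#S(z,v)=1$. Moreover, every superfluous pair of $V\setminus Q$ is
superfluous in $V$. Therefore $d(V)-d(V\setminus Q)$ is at least the number
of points in classes~(I) and~(II). Since $\#Q\le4$, it now suffices to
prove that class~(III) has at most eight points.

For $v$ in class~(III), let $\F_v=\{S(v,q)\mid q\in Q\}$. This family is
intersecting by~(\ref{meet}), since the pairs inside $Q$ are essential. We
claim that $\F_v$ contains a singleton or contains all three two-element
subsets of a three-element set.

If $v\in A$, every member of $\F_v$ is a singleton. So let $v\notin A$. As
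$v$ forms an essential pair with every point of $Q$, it is never removed
from $W$. Hence $\#Q=4$, and $q_i>_iv$ for $i=1,\dots,4$. The set
$S(q_i,v)$ thus contains $i$, and it is not a singleton because $v$ is not
in class~(II). It follows that $S(v,q_i)$ has at most two elements and does
not contain $i$. If $\F_v$ contains no singleton, it is therefore an
intersecting graph whose edges have no common vertex, that is, a triangle.
This proves the claim.

There are four singletons and four triangles in $[4]$. Suppose that $\F_v$
and $\F_w$ contain the same singleton or the same triangle, for two
different points $v,w$ of class~(III). All pairs $\{w,q\}$ with $q\in Q$
are essential, so $S(v,w)$ meets every member of $\F_v$ by~(\ref{meet}).
In the same way, its complement $S(w,v)$ meets every member of $\F_w$. But
a set and its complement cannot both meet a singleton. Nor can they both
meet all edges of a triangle, since each would have to contain two of its
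three vertices. This contradiction shows that class~(III) has at most eight
points.
\end{proof}

\begin{thm}[\bf Upper Bound Theorem in Four Indeterminates]\label{four}
For every $r\ge8$ and over every field we have
\begin{align*}
\beta_1(4,r)&=\lfloor 3r^2/8\rfloor+2r-12,\\
\beta_2(4,r)&=2\lfloor 3r^2/8\rfloor+2r-24,\\
\beta_3(4,r)&=\lfloor 3r^2/8\rfloor+r-13.
\end{align*}
A single monomial ideal attains all three values.
\end{thm}

\begin{proof}
We show by induction on $r$ that $d(V)\ge T_4(r-8)$ for every
$4$-configuration $V$ with $r$ points. For $r\le12$ the right-hand side is
zero. Let $r>12$. By Lemma~\ref{normal} we may assume that $V$ is normal.
The function $T_4$ is non-decreasing, so Proposition~\ref{remove} and the
inductive hypothesis give
\[
d(V)\ \ge\ T_4(r-\#Q-8)+r-12\ \ge\ T_4(r-12)+r-12\ =\ T_4(r-8).
\]

For $r\ge12$, equality is attained by Propositions~\ref{build}
and~\ref{optimal}. For $r<12$ it is attained by a subset of the
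configuration with twelve points. Thus
$\beta_1(4,r)=\binom r2-T_4(r-8)$ by Proposition~\ref{reduction}.

For $p\ge0$, the balanced complete $4$-partite graph on $p$ vertices has
$\binom p2-T_4(p)=\lfloor3p^2/8\rfloor$ edges. Taking $p=r-8$, we obtain
\[
\beta_1(4,r)=\binom r2-\binom{r-8}2+\lfloor3(r-8)^2/8\rfloor
=\lfloor3r^2/8\rfloor+2r-12 .
\]
The remaining assertions follow from Proposition~\ref{higher}.
\end{proof}

\begin{example}
In Example~\ref{ex}, the point $q_i$ is the end of the $i$-th chain at
which the exponent of $x_i$ is largest. Class~(I) consists of $k-2$ points
of each chain, and class~(II) is empty. Class~(III) consists of the four
pure powers and the four neighbors of the points $q_i$ in their chains.
Hence exactly $4k-8=r-12$ superfluous pairs disappear, and the inequality
of Proposition~\ref{remove} is an equality.
\end{example}

\section{The Leading Coefficient in More Indeterminates}\label{secmore}

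Let $K_k(t)$ be the complete $k$-partite graph with $t$ vertices in each
part. In Proposition~\ref{build}, pairs of adjacent families gave rise to
the parts of such a graph. We now reverse this process. The first step is
the upper bound of \cite{HM}, whose short proof we include.

\begin{lem}\label{HMbound}
In an $n$-configuration with more than $\lambda_n$ points, some point kills
some pair.
\end{lem}

\begin{proof}
Otherwise $\{S(v,w)\mid w\ne v\}$ is intersecting for every $v$, and so it
is contained in some $\M_v\in\MM_n$. For $v\ne w$, the families $\M_v$ and
$\M_w$ contain the complementary sets $S(v,w)$ and $S(w,v)$, respectively.
Hence they are different.
\end{proof}

\begin{prop}\label{forbidden}
Let $V$ be an $n$-configuration. If $\Gamma(V)$ contains
$K_k(\lambda_n+1)$ as a subgraph, then $k\le m_n$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{HMbound} to each part. For $j=1,\dots,k$ we get points
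$u_j,v_j,w_j$ in the $j$-th part such that $v_j$ kills $\{u_j,w_j\}$. Put
$X_j=S(v_j,u_j)$, so that $S(v_j,w_j)\subseteq X_j^c$, and let
\[
\F_j=\{S(v_j,v_\ell)\mid \ell\ne j\}.
\]
Points in different parts form essential pairs. Applying (\ref{meet}) to
the pairs $\{v_\ell,v_{\ell'}\}$, we see that $\F_j$ is intersecting.
Applying it to $\{u_j,v_\ell\}$ and $\{w_j,v_\ell\}$, we see that every
member of $\F_j$ meets both $X_j$ and $X_j^c$.

Choose $\M_j\in\MM_n$ containing $\F_j\cup\{X_j\}$, and choose a minimal
member $Y_j$ of $\M_j$ with $Y_j\subseteq X_j$. Since $Y_j$ does not meet
$X_j^c$, it is not in $\F_j$. Flipping $Y_j$ therefore gives an adjacent
family $\M_j'$ which also contains $\F_j$. For $j\ne\ell$, both $\M_j$ and
$\M_j'$ contain $S(v_j,v_\ell)$, whereas both $\M_\ell$ and $\M_\ell'$
contain its complement. So the $k$ adjacent pairs $\{\M_j,\M_j'\}$ are
disjoint.
\end{proof}

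Define $\chi_n$ as the largest $k$ such that, for every $t$, the graph of
some $n$-configuration contains $K_k(t)$. It is finite by the proposition.
We use the Erd\H{o}s--Stone theorem \cite{ES}: for fixed $k,t\ge1$, a graph
on $r$ vertices which does not contain $K_{k+1}(t)$ has at most
$(1-1/k)r^2/2+o(r^2)$ edges.

\begin{thm}[\bf The Leading Coefficient]\label{leading}
Let $n\ge2$ be fixed, and let $r\to\infty$.
\begin{items}
\item[a)] We have $\beta_1(n,r)=(1-1/\chi_n)\,r^2/2+o(r^2)$.
\item[b)] If $\MM_n$ has a dissection of size $g$, then
$g\le\chi_n\le m_n\le\lambda_n/2$.
\item[c)] We have $\chi_5=36$ and $\chi_6=1298$. Hence
\[
\beta_1(5,r)\sim\tfrac{35}{72}\,r^2\qquad\hbox{and}\qquad
\beta_1(6,r)\sim\tfrac{1297}{2596}\,r^2 .
\]
\item[d)] We have $\beta_2(5,r)\sim\frac{35}{18}r^2$,
$\beta_3(5,r)\sim\frac{175}{72}r^2$ and
$\beta_4(5,r)\sim\frac{35}{36}r^2$.
\end{items}
\end{thm}

\begin{proof}
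Part~a) is the argument of \cite{AFT}. For some $t$, no graph $\Gamma(V)$
contains $K_{\chi_n+1}(t)$, and the upper bound follows from the
Erd\H{o}s--Stone theorem. For the lower bound, take a configuration whose
graph contains $K_{\chi_n}(r)$, and keep $r$ points which are spread evenly
over the parts. In both directions we use Proposition~\ref{reduction}.

In~b), the first inequality follows from Proposition~\ref{build} and the
second from Proposition~\ref{forbidden}. The third is clear. Part~c)
follows from~a), b) and Proposition~\ref{optimal}. Finally, d) follows
from~c) and Proposition~\ref{higher}.
\end{proof}

For large $n$, the two outer bounds in part~b) are asymptotically equal.

\begin{thm}\label{large}
We have $\lim_{n\to\infty}\chi_n/\lambda_n=1/2$.
\end{thm}

\begin{proof}
By Theorem~\ref{leading}.b and Corollary~\ref{cubecor}, it suffices to find
a set $\X$ of crossing pairs such that only $o(\lambda_n)$ families have no
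minimal member in a pair of $\X$. Let $n$ be large.

The sets of size $\lfloor n/2\rfloor$ containing $1$ define
$b=\binom{n-1}{\lfloor n/2\rfloor-1}$ complementary pairs, any two of which
cross. Every choice of one set from each of these pairs is an intersecting
family, so $\lambda_n\ge2^b$. The number $b$ is at least half of the
largest binomial coefficient $\binom{n-1}j$, whence $b\ge2^n/(4n)$.

A family in $\MM_n$ is determined by its minimal members. So at most
$(2^n)^{b/(2n)}=2^{b/2}\le\lambda_n^{1/2}$ families have at most $b/(2n)$
minimal members. Let $\M$ be any other family, and let $X\subseteq[n]$ be
uniformly random. The probability that $X$ or $X^c$ is a minimal member of
$\M$ is at least $2^{1-n}\,b/(2n)\ge1/(4n^2)$.

Now let $\X$ consist of the pairs defined by $n^3$ independent random
subsets of $[n]$. The expected proportion of families having no minimal
member in a pair of $\X$ is at most
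\[
\delta_n=\lambda_n^{-1/2}+\Bigl(1-\frac1{4n^2}\Bigr)^{n^3}
\le\lambda_n^{-1/2}+e^{-n/4}.
\]
By Markov's inequality, this proportion is at most $2\delta_n$ with
probability at least $1/2$. The probability that two of the random pairs
fail to cross is at most $4\binom{n^3}2(3/4)^n$, which is less than $1/2$
for large~$n$. Hence some choice of $\X$ has both properties. Since
$\delta_n\to0$, the proof is complete.
\end{proof}

\section{Numerical Data and Conclusions}

The first table evaluates the formulas of Theorem~\ref{four}. Its second
column is the total number of critical pairs, which is also the bound for
$\beta_1(4,r)$ given by cyclic polytopes.

\begin{center}
\begin{tabular}{|r||r|r|r|r|}
\hline
$r$ & $\binom r2$ & $\beta_1(4,r)$ & $\beta_2(4,r)$ & $\beta_3(4,r)$\\
\hline\hline
12 & 66 & 66 & 108 & 53\\ \hline
13 & 78 & 77 & 128 & 63\\ \hline
16 & 120 & 116 & 200 & 99\\ \hline
20 & 190 & 178 & 316 & 157\\ \hline
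50 & 1,225 & 1,025 & 1,950 & 974\\ \hline
100 & 4,950 & 3,938 & 7,676 & 3,837\\ \hline
\end{tabular}
\end{center}

The second table collects the constants. Its last column is the lower bound
for $\beta_1(n,r)$ provided by Propositions~\ref{build} and~\ref{optimal}
for $r\ge\lambda_n$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||r|r|c|l|}
\hline
$n$ & $\lambda_n$ & $\chi_n$ & $\lim\beta_1(n,r)/r^2$ & lower bound\\
\hline\hline
4 & 12 & 4 & $3/8$ & $\binom r2-T_4(r-8)$\\ \hline
5 & 81 & 36 & $35/72$ & $\binom r2-T_{36}(r-45)$\\ \hline
6 & 2,646 & 1,298 & $1297/2596$ & $\binom r2-T_{1298}(r-1348)$\\ \hline
\end{tabular}
\end{center}

\bigskip
\begin{center}{\bf Conclusions}\end{center}

We close with one consequence and with the questions which remain open.

\begin{items}
\item[a)] Suppose that the algorithm of \cite{CKR} is applied to a
homogeneous ideal in four indeterminates and returns a minimal Gr\"obner
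basis with $r\ge8$ elements. Then it has reduced at most
$\lfloor3r^2/8\rfloor+2r-12$ S-vectors. This number is reached when the
input consists of the generators of an extremal monomial ideal.

\item[b)] For $n=5$ and $n=6$ we have determined the leading term of
$\beta_1(n,r)$, but not its exact value. The expression
$\binom r2-T_{\chi_n}(r-\lambda_n+\chi_n)$ equals $r-1$ for $n=2$ and
$3r-6$ for $n=3$, and it is exact for $n=4$ by Theorem~\ref{four}. We
expect it to be exact for $n=5$ and $n=6$ as well, but we have no proof.

\item[c)] For $n\ge7$, Theorems~\ref{leading} and~\ref{large} do not give
the exact value of $\chi_n$. A dissection of size $m_n$ would give
$\chi_n=m_n$, and we do not know whether one always exists.
\end{items}

\end{document}
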